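\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}\newcommand{\pt}{\partial_t}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}\newcommand{\om}{\omega}
\newcommand{\les}{\lesssim}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\jx}{\langle x\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Null conditions and angular regularity]
{Global existence for two dimensional quasilinear wave systems with almost critical angular regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to the endpoint, how much angular regularity the null conditions need in order to give small global solutions of quasilinear wave systems in two space dimensions. For cubic systems, any $b>1/6$ angular derivatives suffice, and the data need no weight. When quadratic null forms are present, any $b>1/2$ suffices, together with an arbitrarily small power weight. Below these two values there are systems with small solutions that blow up, even if the angular derivatives are replaced by the weight $\jx^b$, and we find the exponent of the lifespan. The main ingredient is an estimate for null forms in $L^q_tL^2_x$, $1\le q<2$, in which only one of the two waves has angular regularity.
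\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find the least angular regularity under which the null conditions give global solutions of quasilinear wave systems in the plane.

Write $\Box=\pt^2-\Delta$ and $\pa=(\pt,\nabla)$. For $u:[0,T]\times\R^2\to\R^n$ we consider
\begin{equation}\label{eq}
\Box u=h^{\al\be}(\pa u)\pa_\al\pa_\be u+F(\pa u),\qquad (u,\pt u)|_{t=0}=(u_0,u_1).
\end{equation}
Here $h$ and $F$ are smooth, the $h^{\al\be}=h^{\be\al}$ are symmetric $n\times n$ matrices, and
\begin{equation}\label{order}
h=O(|\pa u|^{p-1}),\qquad F=O(|\pa u|^p),\qquad p\in\{2,3\}.
\end{equation}
We always assume the null conditions: whenever $\xi_0^2=\xi_1^2+\xi_2^2$,
\begin{equation}\label{null}
h^{\al\be}(\xi\otimes y)\xi_\al\xi_\be=O(|y|^3),\qquad F(\xi\otimes y)=O(|y|^4)\qquad\text{as }y\to0\text{ in }\R^n .
\end{equation}

For small $C_0^\infty$ data, global existence under \eqref{null} is the planar counterpart of the theorem of Christodoulou \cite{Ch} and Klainerman \cite{Kl}. The cubic case is due to Godin \cite{Go}, Hoshiga \cite{Ho} and Katayama \cite{Ka93}. The quadratic case is Alinhac's theorem \cite{Al}, extended to general nonlinearities by Katayama \cite{Ka17} and Zha \cite{Zha}. Compact support was removed, for various classes of equations, by Cai, Lei and Masmoudi \cite{CLM}, Hou and Yin \cite{HY}, and Dong, LeFloch and Lei \cite{DLL}. These proofs apply the scaling vector field repeatedly, so the data must carry several powers of $|x|$.

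In three dimensions the assumptions on the data have been relaxed in \cite{PS,HiYo,FM}, and Zhang and Zhou \cite{ZZ} have recently given a proof that uses angular derivatives and no decay in time. Gao, Li and Yin \cite{GLY} treat cubic systems in $\R^3$ with an arbitrarily small weight.

Our starting point is the work of Fang and Wang \cite{FW}. With polar coordinates $(r,\theta)$, let
\[
\Lambda=(1-\pa_\theta^2)^{1/2},\qquad \|f\|_{H^{s,b}_\theta}=\|\Lambda^bf\|_{H^s}.
\]
They showed that cubic semilinear equations in the plane have almost global solutions for data satisfying
\begin{equation}\label{small}
\|u_0\|_{H^{s,b}_\theta}+\|u_1\|_{H^{s-1,b}_\theta}\le\ep
\end{equation}
with $s>3/2$ and $b>1/2$. In their theorem, angular regularity takes the place of decay. We ask whether it can do so in the global theory of quasilinear systems, and how much of it is then needed.

\begin{thm}\label{thm-cubic}
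Let $p=3$ and $b>1/6$. There are an integer $s$ and $\ep_0>0$ such that, if \eqref{small} holds with $\ep\le\ep_0$, then \eqref{eq} has a unique global solution $(u,\pt u)\in C([0,\infty);H^s\times H^{s-1})$. It satisfies $\|\pa u(t)\|_{H^{s-1}}\le C\ep$ and $\Box u\in L^1_tL^2_x$. In particular, it scatters in the energy space.
\end{thm}

\begin{thm}\label{thm-quad}
Let $p=2$, $b>1/2$ and $a>0$. There are an integer $s$ and $\ep_0>0$ such that, if \eqref{small} and
\begin{equation}\label{weight}
\|\jx^a(u_0,u_1)\|_{L^2}\le\ep
\end{equation}
hold with $\ep\le\ep_0$, then \eqref{eq} has a unique global solution $(u,\pt u)\in C([0,\infty);H^s\times H^{s-1})$. It satisfies $\Box u\in L^1_tL^2_x$ and scatters in the energy space.
\end{thm}

Neither $1/6$ nor $1/2$ can be lowered. Put
\[
b_3=\frac16,\quad b_2=\frac12,\qquad \sigma_3(b)=\frac{1-6b}8,\quad\sigma_2(b)=\frac{1-2b}2 .
\]

\begin{thm}\label{thm-life}
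Let $p\in\{2,3\}$.

{\rm (i)} Let $0<b\le b_p$ and $\sigma>\sigma_p(b)$. There are an integer $s$ and $c>0$ such that, for small $\ep$, data satisfying \eqref{small} give a solution of \eqref{eq} with lifespan at least $c\ep^{-1/\sigma}$.

{\rm (ii)} There is a system \eqref{eq}--\eqref{null}, with polynomial $h$ and $F$, that has the following property. For every $0\le b<b_p$, every integer $N\ge1$ and all small $\ep$, there are $C_0^\infty$ data with $\|\jx^b(u_0,u_1)\|_{H^N}\le\ep$ for which no smooth solution exists on $[0,T]\times\R^2$, where
\[
T=C_{b,N}\bigl(\ep^{-1}\ln\ep^{-1}\bigr)^{1/\sigma_p(b)} .
\]
\end{thm}

\begin{rem}
Interpolation between $b=0$ and $b=1$ gives $\|f\|_{H^{s,b}_\theta}\les\|\jx^bf\|_{H^{s+1}}$. Hence $1/6$ and $1/2$ are the thresholds in the scale of weighted Sobolev spaces as well as in the scale $H^{s,b}_\theta$. For $0<b<b_p$, the lifespan exponent $1/\sigma_p(b)$ is sharp in both scales as $s\to\infty$.
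\end{rem}

The existence proofs rest on Theorem \ref{thm-null} below. For two free waves $v,\psi$ and a null form $Q$, it gives
\begin{equation}\label{model}
\|Q(v,\psi)\|_{L^q_tL^2_x}\les\|\pa\Lambda^bv(0)\|_{H^2}\|\pa\psi(0)\|_{L^2},\qquad 1<q<2,\quad b>\frac1q-\frac12 .
\end{equation}
The case $q=3/2$ pairs with the $L^3_tL^\infty_x$ Strichartz estimate, and both require $b>1/6$. Theorem \ref{thm-quad} uses a substitute for the endpoint $q=1$. Our proof of \eqref{model} sees $\psi$ only through its local energy flux. This flux can be controlled for quasilinear equations with no loss of derivatives.

Several ideas come from earlier work. Pairing a plane wave decomposition of one factor with the flux of the other through null planes is the null frame method of Tataru \cite{Ta}; see also \cite{KRT}. The weights by which we measure flux are Alinhac's ghost weights \cite{Al}. Sterbenz \cite{St} exploited the fact that waves with angular regularity travel almost radially. Our local energy estimate is a variant of those in \cite[Appendix]{St} and \cite{MS}. In the proof of blow up we compare a high order approximate solution with a crude energy estimate, following Grenier \cite{Gr}. The amplification of high frequencies by a null form, on a plane wave background, appears in Anderson and Zbarsky \cite{AZ}.

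Section 2 contains the null form estimates and Section 3 the energy estimates. Section 4 proves Theorems \ref{thm-cubic}, \ref{thm-quad} and \ref{thm-life}(i), and Section 5 proves Theorem \ref{thm-life}(ii). The last section lists what remains open.

\section{Null form estimates}

\subsection{Pointwise bounds}
For $\zeta=(\zeta_0,\zeta')$ and $\xi=(\xi_0,\xi')$ in $\R^{1+2}$, define
\[
N(\zeta,\xi)^2=(\zeta_0\xi_0-\zeta'\cdot\xi')^2+\sum_{\al<\be}(\zeta_\al\xi_\be-\zeta_\be\xi_\al)^2=|\zeta|^2|\xi|^2-4\zeta_0\xi_0\,\zeta'\cdot\xi' .
\]
This is the length of the vector of classical null forms, so it is a seminorm in each variable. For vector valued functions we put $\cN(f,g)=\sum_{i,j}N(\pa f^i,\pa g^j)$. For $\om\in\mathbb S^1$ let
\[
\hat\om=(1,-\om),\qquad d_\om(\zeta)=|\zeta-\zeta_0\hat\om|,\qquad\text{so that}\quad N(\hat\om,\zeta)=\sqrt2\,d_\om(\zeta).
\]
We call a multilinear form $C$ on $\R^{1+2}$ null if $C(\hat\om,\dots,\hat\om)=0$ for all $\om$. By polarization of \eqref{null}, the quadratic and cubic terms of \eqref{eq} are given, component by component, by null multilinear forms.

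\begin{lem}\label{lem-alg}
Let $C$ be a null $k$-linear form, $k\ge2$. Then
\begin{equation}\label{alg1}
|C(\zeta^1,\dots,\zeta^k)|\les M(\zeta^1,\dots,\zeta^k):=\sum_{j\ge2}N(\zeta^1,\zeta^j)\prod_{i\ne1,j}|\zeta^i| .
\end{equation}
If $k\ge3$ and the last two arguments are contracted with a Hessian, then, with $e_0=(1,0,0)$,
\begin{multline}\label{alg2}
|C(\zeta^1,\dots,\zeta^{k-2},\pa^2f)|\\
\les\sum_{i=1}^2M(\zeta^1,\dots,\zeta^{k-2},\pa\pa_if)+|C(\zeta^1,\dots,\zeta^{k-2},e_0,e_0)|\,|\Box f| .
\end{multline}
\end{lem}

\begin{proof}
Let $\zeta=\zeta^1$, and write $\zeta_0\zeta'=-\varpi\om$ with $\varpi\ge0$ and $\om\in\mathbb S^1$. Then
\[
|\zeta|^2=2\varpi+d_\om(\zeta)^2,\qquad N(\zeta,\xi)^2=d_\om(\zeta)^2|\xi|^2+2\varpi\,d_\om(\xi)^2 .
\]
Hence $|\zeta|d_\om(\xi)+|\xi|d_\om(\zeta)\les N(\zeta,\xi)$ for all $\xi$. Expanding $\zeta^j=\zeta^j_0\hat\om+O(d_\om(\zeta^j))$ gives \eqref{alg1}.

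Next let $H=\pa^2f$ and $D=\sum_id_\om(\pa\pa_if)$. For $i,j\in\{1,2\}$ we have $H_{ij}=-H_{i0}\om_j+O(D)$. The symmetry of $H$ gives $H_{i0}=-c\,\om_i+O(D)$, where $c=-\sum_j\om_jH_{j0}$. Since $H_{00}=H_{11}+H_{22}+\Box f$, we get
\[
H=c\,\hat\om\otimes\hat\om+(\Box f)\,e_0\otimes e_0+O(D).
\]
The same expansion now gives \eqref{alg2}.
\end{proof}

Applying the lemma to the product of a coordinate and a classical null form, we obtain
\begin{equation}\label{tri}
\begin{gathered}
|\pa f|\,\cN(g,g')\les|\pa g|\,\cN(f,g')+|\pa g'|\,\cN(f,g),\\
\cN(\pt f,g)\les\cN(\nabla f,g)+|\Box f||\pa g| .
\end{gathered}
\end{equation}

\subsection{The flux norm}
Let $\mathcal W$ be the set of Lipschitz functions $\phi(t,x)$ with $0\le\phi\le1$ and $|\nabla\phi|\le\pt\phi\le1$. For $\phi\in\mathcal W$, the expression
\[
e_\phi(\psi)=\tfrac12|\pa\psi|^2\pt\phi-\sum_{i=1}^2(\pt\psi\cdot\pa_i\psi)\pa_i\phi
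\]
is a nonnegative quadratic form in $\pa\psi$, and the formula for $N$ shows that
\begin{equation}\label{Nphi}
\cN(\psi,\phi)^2\les e_\phi(\psi).
\end{equation}

For dyadic $R\ge2$ let $A_R=\{R/2<|x|\le R\}$, and let $A_1=\{|x|\le1\}$. Given $R$, the letter $I$ runs over the intervals $[jR,(j+1)R]$, $j\in\mathbb Z$. For a time interval $J$, put $D_{R,I}=(I\cap J)\times A_R$ and
\begin{gather*}
\cF_{R,I}^2=\sup_{\phi\in\mathcal W}\iint_{D_{R,I}}e_\phi(\psi),\\
\|\psi\|_{Y(J)}=\|\pa\psi\|_{L^\infty(J)L^2}+\sup_R\Bigl(\sum_I\cF_{R,I}^2\Bigr)^{1/2}.
\end{gather*}
Taking $\phi=t/R-j$ on $I$ gives
\begin{equation}\label{Floc}
\|\pa\psi\|_{L^2(D_{R,I})}\les R^{1/2}\cF_{R,I}.
\end{equation}

For $0<\mu\le1$ and $m\in H^1(\R)$, let
\[
\tilde I=I+[-R,R],\qquad\|m\|_I=\|m\|_{L^2(\tilde I)}+\mu^{-1}\|m'\|_{L^2(\tilde I)}.
\]
Then $\sup_{\tilde I}|m|^2\les(\mu+R^{-1})\|m\|_I^2$. Let $\om$ be a constant unit vector, or $\om=\pm x/|x|$. The function
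\[
\phi=c\,\|m\|_I^{-2}\int_{-\infty}^{t-\om\cdot x}1_{\tilde I}\,|m|^2
\]
lies in $\mathcal W$ for a small absolute constant $c$, and $e_\phi(\psi)=\frac12d_\om(\pa\psi)^2\pt\phi$. Together with \eqref{Floc}, this gives
\begin{align}
\|m(t-\om\cdot x)\,d_\om(\pa\psi)\|_{L^2(D_{R,I})}&\les\|m\|_I\,\cF_{R,I},\label{F1}\\
(\mu R)^{-1/2}\|m(t-\om\cdot x)\,\pa\psi\|_{L^2(D_{R,I})}&\les\|m\|_I\,\cF_{R,I}\qquad\text{if }\mu R\ge1.\label{F2}
\end{align}

We shall also use the free local energy estimate
\begin{equation}\label{LE}
\|e^{\pm it|D|}f\|_{L^2(\R\times\{|x|\le R\})}\les R^{1/2}\|f\|_{L^2}.
\end{equation}
To see it, restrict $\hat f$ to a sector $\pm\xi_i\ge|\xi|/2$ and replace the variable $\xi_i$ by $|\xi|$. Plancherel's theorem then bounds the $L^2$ norm of the wave on each plane $x_i=\mathrm{const}$.

\subsection{The localized estimate}
Let $P_\mu$, $\mu=1,\frac12,\frac14,\dots$, be radial Littlewood--Paley multipliers with sum $1$. For $\mu<1$ the symbol is supported in $|\xi|\sim\mu$, while $P_1$ collects all $|\xi|\gtrsim1$. We write $f_\mu=P_\mu f$. A function has angular frequency at most $\ell$ if it contains only the modes $e^{ij\theta}$ with $|j|\le\ell$.

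\begin{lem}\label{lem-box}
Let $v$ be a free wave with Schwartz data, with Fourier support in the support of $P_\mu$, and with angular frequency at most $\ell$, where $\ell\ge1$. For $1\le q\le2$,
\[
\|\cN(v,\psi)\|_{L^q(J)L^2(A_R)}\les\min(R,|J|)^{\frac1q-\frac12}\min\Bigl(\mu,\frac\ell R\Bigr)^{\frac12}\|\pa v(0)\|_{H^2}\|\psi\|_{Y(J)} .
\]
\end{lem}

\begin{proof}
Assume $\|\pa v(0)\|_{H^2}=1$. By H\"older's inequality in $t$ and the Cauchy--Schwarz inequality in $I$, it is enough to find numbers $c_I$ such that
\begin{equation}\label{box}
\|\cN(v,\psi)\|_{L^2(D_{R,I})}\les c_I\min(\mu,\ell/R)^{1/2}\cF_{R,I},\qquad\sum_Ic_I^2\les1 .
\end{equation}

Write $\hat v(t)=\sum_\pm e^{\pm it|\xi|}a_\pm$ and $\om=(\cos\vartheta,\sin\vartheta)$, and set
\[
G(z,\vartheta)=(2\pi)^{-2}\int_\R e^{i\tau z}a_{\operatorname{sgn}\tau}(-\tau\om)\,|\tau|\,d\tau .
\]
Then
\begin{equation}\label{plane}
\pa v(t,x)=\int_0^{2\pi}\hat\om\,G_z(t-\om\cdot x,\vartheta)\,d\vartheta .
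\end{equation}
The function $G$ has frequency at most $\ell$ in $\vartheta$. By Plancherel's theorem,
\[
\|\pa_z^jG\|_{L^2}\approx\|\pa v(0)\|_{\dot H^{j-1/2}}\les\mu^{j-1/2},\qquad j=0,1,2.
\]
Therefore
\[
m=\mu^{-1/2}\bigl(|G_z|+\mu\ell^{-1}|G_\vartheta|+\mu|G|\bigr)
\]
satisfies $\|m\|_{L^2}+\mu^{-1}\|m_z\|_{L^2}\les1$. In the first two cases below we take $c_I^2=\int\|m(\cdot,\vartheta)\|_I^2\,d\vartheta$.

\emph{Case 1: $\mu R\le\ell$.} By \eqref{plane},
\[
N(\pa v,\zeta)\les\mu^{1/2}\|m(t-\om\cdot x,\vartheta)\,d_\om(\zeta)\|_{L^2_\vartheta}.
\]
Take $\zeta=\pa\psi(t,x)$, integrate the square over $D_{R,I}$, and apply \eqref{F1} for each $\vartheta$. This gives \eqref{box}.

\emph{Case 2: $\ell<\mu R\le\ell^2$.} Fix $t$, $x\in A_R$ and $\zeta$. Let $L=\ell/\mu$, $y=\pa_\vartheta(\om\cdot x)$ and
\[
K=\frac L{(L^2+y^2)^{1/2}},\qquad W=\frac y{L^2+y^2}.
\]
Then $K^2+yW=1$. Since $|x|\sim R$ and $R/L^2\le\mu$,
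\[
|W|\le\mu\ell^{-1}K,\qquad|\pa_\vartheta W|\le\mu K,\qquad\|K\|_{L^2_\vartheta}^2\les L/R .
\]
Let $Q$ be a classical null form and $f(\vartheta)=Q(\hat\om,\zeta)$, so that $|f|\les d_\om(\zeta)$ and $|f'|\les|\zeta|$. The total $\vartheta$-derivative of $G(t-\om\cdot x,\vartheta)$ is $G_\vartheta-yG_z$. One integration by parts in \eqref{plane} thus gives
\[
Q(\pa v,\zeta)=\int_0^{2\pi}\bigl(fK^2G_z+fWG_\vartheta+\pa_\vartheta(fW)\,G\bigr)\,d\vartheta .
\]
By the Cauchy--Schwarz inequality and $\ell^{-1}\le(\mu R)^{-1/2}$,
\[
N(\pa v,\zeta)\les(\ell/R)^{1/2}\bigl\|m(t-\om\cdot x,\vartheta)\bigl(d_\om(\zeta)+(\mu R)^{-1/2}|\zeta|\bigr)\bigr\|_{L^2_\vartheta}.
\]
Now \eqref{F1} and \eqref{F2} give \eqref{box}.

\emph{Case 3: $\mu R>\ell^2$.} Here we use cones in place of planes. Let $w$ be a free wave with the same localization as $v$, and let $W_\pm=r^{1/2}(\pt\mp\pa_r)w$. The wave equation reads
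\[
(\pt\pm\pa_r)W_\pm=\pm\tfrac12r^{-1/2}(\pt\pm\pa_r)w+r^{-3/2}\pa_\theta^2w .
\]
Define
\[
m_\pm[w](z)^2=\int_{R/2}^R\int_0^{2\pi}\bigl(R^{-1}|W_\pm|^2+R\,|(\pt\pm\pa_r)W_\pm|^2\bigr)(z\pm r,r,\theta)\,d\theta\,dr .
\]
Sobolev's inequality in $r$ and Bernstein's inequality in $\theta$ show that
\[
|(\pt\mp\pa_r)w|\les(\ell/R)^{1/2}\,m_\pm[w](t\mp r)\qquad\text{on }\R\times A_R .
\]
By \eqref{LE} and $\ell^2<\mu R$,
\[
\|m_\pm[w]\|_{L^2}^2\les R^{-1}\|\pa w\|^2_{L^2(\R\times A_R)}+R^{-3}\ell^4\|w\|_{L^2(\R\times A_R)}^2\les\|\pa w(0)\|_{L^2}^2 .
\]
Also $|m_\pm[w]'|\le m_\pm[\pt w]$.

Let $\tilde v$ be the free wave with the same localization for which $\pt\tilde v=\mu\ell^{-1}\pa_\theta v$. Put $m_\pm=m_\pm[v]+m_\pm[\tilde v]$. Then $\|m_\pm\|_{L^2}+\mu^{-1}\|m_\pm'\|_{L^2}\les1$. With $\om_\pm=\pm x/|x|$ we have
\[
\pa v=\frac12\sum_\pm\hat\om_\pm\,(\pt\mp\pa_r)v+O\Bigl(\frac{\ell}{\mu R}|\pt\tilde v|\Bigr),
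\]
and hence
\[
N(\pa v,\zeta)\les(\ell/R)^{1/2}\sum_\pm m_\pm(t\mp r)\bigl(d_{\om_\pm}(\zeta)+(\mu R)^{-1/2}|\zeta|\bigr).
\]
So \eqref{F1} and \eqref{F2} give \eqref{box}, with $c_I=\sum_\pm\|m_\pm\|_I$.
\end{proof}

\subsection{Summation}
For a smooth compactly supported function $u$ on $[0,T_*]\times\R^2$, let
\begin{multline*}
\|u\|_{X^{j,b,\de}}=\|\jx^\de u(0)\|_{H^{j+1,b}_\theta}+\|\jx^\de\pt u(0)\|_{H^{j,b}_\theta}\\
+\|(t+\jx)^\de\,\Box u\|_{L^1([0,T_*])H^{j,b}_\theta}.
\end{multline*}
Radial weights commute with $\Lambda$, and $\pa_1\pm i\pa_2$ shifts angular modes by one. Hence $\|\nabla u\|_{X^{j,b,\de}}\les\|u\|_{X^{j+1,b,\de}}$. We fix a smooth dyadic partition of unity $\chi_\rho=\chi_\rho(t+\jx)$, $\rho=1,2,4,\dots$, with $\rho/2\le t+\jx\le2\rho$ on the support of $\chi_\rho$. For $T=1,2,4,\dots$ let
\[
J_T=[T-1,2T-1]\cap[0,T_*].
\]

\begin{thm}\label{thm-null}
The following estimates hold with constants independent of $T_*$ and $T$.

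{\rm (i)} Let $0<b_0<\frac12$, $b>b_0$, $\frac1{q_1}=\frac12+b_0$ and $\frac1{q_2}=\frac14+\frac{b_0}2$. On $J=[0,T_*]$,
\begin{align}
\|\cN(u,\psi)\|_{L^{q_1}L^2}&\les\|u\|_{X^{2,b,0}}\|\psi\|_{Y(J)},\label{N1}\\
\|\pa u\|_{L^{q_2}L^\infty}+\|\pa u\|_{L^\infty L^\infty}&\les\|u\|_{X^{2,b,0}}.\label{S1}
\end{align}

{\rm (ii)} Let $b>\frac12$ and $0<\de<\frac12$. Then
\begin{align}
\|\cN(u_\mu,\psi)\|_{L^1(J_T)L^2}&\les\mu^\de\|u\|_{X^{2,b,2\de}}\|\psi\|_{Y(J_T)},\label{N2}\\
\|\pa u_\mu\|_{L^2(J_T)L^\infty}&\les\mu^{1/2}\|u\|_{X^{2,b,2\de}}.\label{S2}
\end{align}
\end{thm}

\begin{proof}
By Duhamel's formula, $\pa u$ is a superposition of gradients of free waves, cut off to $t\ge t_0$. Since $N$ is a seminorm, the cutoffs can be discarded. It is therefore enough to estimate free waves, which we split into pieces of dyadic angular frequency $\ell$. We use two known Strichartz estimates:
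\begin{align}
\|e^{\pm it|D|}f\|_{L^q_tL^\infty_rL^2_\theta}&\les\|f\|_{\dot H^{1-1/q}},\qquad2<q<\infty,\label{SSW}\\
\|e^{\pm it|D|}f\|_{L^q_tL^\infty_x}&\les\|f\|_{\dot H^{1-1/q}},\qquad4<q<\infty.\label{Str}
\end{align}
The first is due to Smith, Sogge and Wang \cite{SSW}, and the second is classical. Both are stated in \cite[Section 1]{FW}.

(i) Estimate \eqref{N1} follows from Lemma \ref{lem-box}, because
\[
\sum_RR^{b_0}\min(\mu,\ell/R)^{1/2}\les\ell^{b_0}\mu^{1/2-b_0}.
\]
By Bernstein's inequality in $\theta$, \eqref{SSW} gives an $L^q_tL^\infty_x$ bound with constant $\ell^{1/2}$. Interpolate this, for $q$ near $2$, with \eqref{Str} for $q$ near $4$. We get an $L^{q_2}_tL^\infty_x$ bound with a power of $\ell$ as close to $b_0$ as we wish. This and Sobolev's inequality give \eqref{S1}.

(ii) Split the data and $\Box u$ by means of the $\chi_\rho$. It is enough to consider a free wave $v$ of angular frequency at most $\ell$, whose data at a time $t_0\in[0,2\rho]$ are supported in $|x|\le2\rho$ and satisfy $\|\pa v(t_0)\|_{H^2}=1$. We shall show that, on $J_T$,
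\begin{equation}\label{red}
\begin{gathered}
\|\cN(v_\mu,\psi)\|_{L^1L^2}\les\ell^{1/2}\ln(2\rho)\min(1,\mu\rho)\|\psi\|_{Y},\\
\|\pa v_\mu\|_{L^2L^\infty}\les\ell^{1/2}\rho^\de\mu^{1/2}.
\end{gathered}
\end{equation}
Multiplying by $\ell^{-b}\rho^{-2\de}$ and summing in $\ell$ and $\rho$ then gives \eqref{N2} and \eqref{S2}.

Bernstein's inequality gives $\|\pa v_\mu(0)\|_{H^2}\les\min(1,\mu\rho)$. If $T\le32\rho$, then \eqref{red} follows from Lemma \ref{lem-box}, summed over all $R$, and from \eqref{SSW} with $1/q=1/2-\de$.

Let $T>32\rho$. On $|x|>T/8$, the sum over $R$ in Lemma \ref{lem-box} is geometric. In the same region, the inequality $r\|f(r,\cdot)\|_{L^2_\theta}^2\les\|f\|_{L^2}\|\nabla f\|_{L^2}$ gives $|\pa v_\mu|\les(\ell\mu/T)^{1/2}$. So \eqref{red} holds there.

For $|x|\le T/8$, $|y|\le2\rho$ and $t\in J_T$, we have $|x-y|\le(t-t_0)/2$. Nonstationary phase then gives
\[
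|\pa v_\mu(t,x)|\les\mu^2(1+\mu T)^{-3}\|\pa v(t_0)\|_{L^1}\les\mu^2\rho\,(1+\mu T)^{-3}.
\]
The $L^1(J_T)$ norm of the right side is $O(\min(1,\mu\rho))$, and its $L^2(J_T)$ norm is $O(\mu^{1/2})$. This completes the proof of \eqref{red}.
\end{proof}

\section{Energy estimates}

In this section all functions are smooth and rapidly decreasing in $x$. We write $\nabla^{\le j}f$ for the collection of spatial derivatives of order at most $j$, and $\|\psi\|_{Y^j}=\|\nabla^{\le j}\psi\|_Y$. For a collection of functions $V$, let
\[
\cE(V,\psi)=|\pa V|^{p-2}\cN(V,\psi)+|\pa V|^p|\pa\psi| .
\]
We say that $V$ is \emph{$\eta$-small} on $J$ if, for all $\psi$,
\begin{equation}\label{eta}
\|\pa V\|_{L^\infty(J)L^\infty}+\|\pa V\|_{L^p(J)L^\infty}\le\eta,\qquad\|\cE(V,\psi)\|_{L^1(J)L^2}\le\eta\|\psi\|_{Y(J)} .
\end{equation}

Given a solution $u$ of \eqref{eq}, let $P=\Box-h^{\al\be}(\pa u)\pa_\al\pa_\be$. Moving the term $h^{00}\Box u$ to the left and inverting $1-h^{00}$, we can write
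\begin{equation}\label{reduced}
\begin{gathered}
\Box u=\cR[u]:=g^{\al\be}(\pa u)\pa_\al\pa_\be u+F_1(\pa u),\\
P=(1-h^{00})(\Box-g^{\al\be}\pa_\al\pa_\be),\qquad g^{00}=0 .
\end{gathered}
\end{equation}
The pair $(g,F_1)$ again satisfies \eqref{order} and \eqref{null}.

\begin{lem}\label{lem-lin}
Let $u$ solve \eqref{eq} on $J=[t_0,t_1]$, and let $U=\nabla^{\le1}u$ be $\eta$-small on $J$. Let $j\ge1$ and $E(t)=\|\pa\nabla^{\le j}\psi(t)\|_{L^2}$. Suppose that
\begin{equation}\label{hyp}
\|P\nabla^{\le j}\psi\|_{L^1L^2}\le C_0\eta\|\psi\|_{Y^j}+K .
\end{equation}
If $\eta$ is small enough, then
\begin{equation}\label{concl}
\begin{gathered}
\|\psi\|_{Y^j}+\|\Box\psi\|_{L^1H^{j-1}}\les E(t_0)+K,\\
E(t_1)\le(1+C\eta)E(t_0)+CK .
\end{gathered}
\end{equation}
Moreover, for every $\psi$,
\begin{equation}\label{flat}
\|\psi\|_{Y(J)}\les\|\pa\psi(t_0)\|_{L^2}+\|\Box\psi\|_{L^1(J)L^2}.
\end{equation}
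The constants do not depend on $J$.
\end{lem}

\begin{proof}
Put $A=\|\psi\|_{Y^j}$ and $B=K+\eta A$. Let $\varphi$ be a spatial derivative of $\psi$ of order at most $j$, and write $\cE=\cE(U,\varphi)$. By \eqref{reduced}, $|\Box u|\les|\pa U|^p$. Apply Lemma \ref{lem-alg}, \eqref{tri} and \eqref{Nphi} to the leading Taylor term of $h$, and bound the remainder directly. We get
\begin{equation}\label{hb}
\begin{gathered}
|(\pa_\al h^{\al\be})\pa_\be\varphi|\les\cE,\\
|\pa_\al\varphi\cdot h^{\al\be}\pa_\be\varphi|+|\pa_\al\varphi\cdot(\pa h^{\al\be})\pa_\be\varphi|\les\cE\,|\pa\varphi|,\\
|h^{\al\be}\pa_\al\phi\,\pa_\be\varphi|\les\cE+|\pa u|^{p-1}e_\phi(\varphi)^{1/2}\qquad(\phi\in\mathcal W).
\end{gathered}
\end{equation}

\emph{Energy and flux.} Define a current by
\begin{align*}
\mathsf j^0&=\tfrac12|\pa\varphi|^2-\pt\varphi\cdot h^{0\be}\pa_\be\varphi+\tfrac12\pa_\al\varphi\cdot h^{\al\be}\pa_\be\varphi,\\
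\mathsf j^i&=-\pt\varphi\cdot\pa_i\varphi-\pt\varphi\cdot h^{i\be}\pa_\be\varphi .
\end{align*}
By the symmetry of $h$,
\[
\pa_\al\mathsf j^\al=\pt\varphi\cdot\bigl(P\varphi-(\pa_\al h^{\al\be})\pa_\be\varphi\bigr)+\tfrac12\pa_\al\varphi\cdot(\pt h^{\al\be})\pa_\be\varphi .
\]
Let $\mathcal D=(|P\varphi|+\cE)|\pa\varphi|$, so that $\iint\mathcal D\les AB$. From \eqref{hb} and $2p-2\ge p$ we obtain
\begin{equation}\label{cur}
|\pa_\al\mathsf j^\al|\les\mathcal D,\qquad\mathsf j^\al\pa_\al\phi\ge\tfrac12e_\phi(\varphi)-C\mathcal D .
\end{equation}
The first inequality gives
\begin{equation}\label{en}
\sup_JE^2\le(1+C\eta)E(t_0)^2+CAB .
\end{equation}

Let $\chi_I\ge0$ be a cutoff equal to $1$ on $I\times A_R$, supported in $\tilde I\times\{|x|\le2R\}$, with $|\pa\chi_I|\les R^{-1}$. Integrate $\pa_\al(\chi_I\phi\,\mathsf j^\al)$ over $J\times\R^2$ and use \eqref{cur}. Then take the supremum over $\phi$ and sum over $I$. The supports have bounded overlap, and boundedly many of them meet the ends of $J$. Hence
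\begin{equation}\label{YL}
\begin{gathered}
\|\varphi\|_Y^2\les\|\pa\varphi\|^2_{L^\infty L^2}+\iint\mathcal D+L(\varphi)^2,\\
\text{where}\quad L(\varphi)=\sup_RR^{-1/2}\|\pa\varphi\|_{L^2(J\times\{|x|\le R\})}.
\end{gathered}
\end{equation}
When $u=0$, this and \eqref{LE} prove \eqref{flat}.

\emph{Local energy.} By \eqref{alg2}, \eqref{tri} and $g^{00}=0$, we have $|g^{\al\be}\pa_\al\pa_\be\varphi|\les\cE(U,\nabla\varphi)$. So $\|\Box\psi\|_{L^1H^{j-1}}\les B$, and \eqref{LE} gives
\[
L(\nabla^{\le j-1}\psi)\les E(t_0)+B .
\]
Now let $\varphi$ have order exactly $j$. The last estimate implies $\|\jx^{-1}\varphi\|_{L^2L^2}\les E(t_0)+B$. Multiply the identity
\[
\Box\varphi-\pa_\al(h^{\al\be}\pa_\be\varphi)=P\varphi-(\pa_\al h^{\al\be})\pa_\be\varphi
\]
by $\varrho^{-1}(x\cdot\nabla\varphi+\frac12\varphi)$, where $\varrho=(|x|^2+R^2)^{1/2}$, and integrate. The boundary terms are $O(\sup E^2)$, and the right side contributes $O(AB)$. The term $\Box\varphi$ produces a density that is at least
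\[
\tfrac12R^2\varrho^{-3}|\pa\varphi|^2-C\varrho^{-3}|\varphi|^2 .
\]
After two integrations by parts, the term with $h$ on the left produces
\[
-\tfrac12\varrho^{-1}\pa_\al\varphi\cdot(x\cdot\nabla h^{\al\be})\pa_\be\varphi+O\bigl(|h|\jx^{-1}|\pa\varphi|(|\pa\varphi|+|\varphi|)\bigr).
\]
Its integral is $O(AB)$. Here we use \eqref{hb}, the bound $\|h\|_{L^2L^\infty}\les\eta$, and the bound $\|\jx^{-1}\pa\varphi\|_{L^2L^2}\les A$ that follows from \eqref{Floc}. Thus
\[
L(\varphi)^2\les E(t_0)^2+AB+B^2 .
\]
With \eqref{en} and \eqref{YL}, this gives $A^2\les E(t_0)^2+AB+B^2$. For small $\eta$ we conclude that $A\les E(t_0)+K$, and \eqref{concl} follows.
\end{proof}

Let $u^\tau(t,r,\theta)=u(t,r,\theta+\tau)$. Let $\Gamma$ denote any of the vector fields $\pa_\theta$, $t\pt+x\cdot\nabla$ and $x_i\pt+t\pa_i$.

\begin{lem}\label{lem-non}
Let $k\ge1$, let $u$ solve \eqref{eq}, and suppose that $V=\nabla^{\le k+1}(u,\tilde u)$ is $\eta$-small on $J$. Then \eqref{hyp} holds in each of the following cases:
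\begin{enumerate}
\item[(a)] $\psi=u$, $j=2k$, $K=0$;
\item[(b)] $\tilde u$ solves \eqref{eq}, $\psi=\tilde u-u$, $j=k$, $K=0$;
\item[(c)] $\tilde u=u^\tau$, $\psi=\tilde u-u$, $j=k$, $K=C|\tau|\,\|u\|_{Y^{k+1}}$;
\item[(d)] $\psi=\Gamma u$, $j=k$, $K=C\|u\|_{Y^{k+1}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply at most $j$ spatial derivatives to \eqref{reduced}. The result consists of null forms with $p$ factors, and of products of at least $p+1$ factors with bounded coefficients. Since $g^{00}=0$, each factor has the form $\pa\nabla^iu$, and the orders $i$ add up to at most $j+1$. The terms in which one order equals $j+1$ are exactly those contained in $P$. By Lemma \ref{lem-alg} and \eqref{tri}, any other term is $O(\cE(V,f))$, provided that one factor is $\pa f$ and all the others belong to $\pa V$.

In case (a), at most one order exceeds $k$. Hence $|P\nabla^{\le2k}u|\les\cE(V,\nabla^{\le2k}u)$, and \eqref{eta} applies.

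In case (b),
\[
(\Box-g^{\al\be}(\pa u)\pa_\al\pa_\be)\psi=\bigl(g^{\al\be}(\pa\tilde u)-g^{\al\be}(\pa u)\bigr)\pa_\al\pa_\be\tilde u+F_1(\pa\tilde u)-F_1(\pa u).
\]
After at most $k$ derivatives, each term outside $P$ has one factor in $\pa\nabla^{\le k}\psi$, and its other factors are in $\pa V$. The terms with only $p$ factors are null forms. So $|P\nabla^{\le k}\psi|\les\cE(V,\nabla^{\le k}\psi)$.

In case (c), $\Box u^\tau=\cR_\tau[u^\tau]$, where $\cR_\tau$ has the same structure as $\cR=\cR_0$ and depends smoothly on $\tau$. We get the terms of case (b), together with
\[
\nabla^{\le k}(\cR_\tau-\cR)[u^\tau]=O\bigl(|\tau|\,\cE(V,\nabla^{\le k+1}u^\tau)\bigr).
\]

In case (d), $\Gamma u$ solves the linearization of \eqref{reduced} at $u$, with a source $\cR_\Gamma[u]$ that comes from $[\Gamma,\pa]$ and $[\Gamma,\Box]$. The flow of $\Gamma$ preserves the null cone, so $\cR_\Gamma$ satisfies \eqref{order} and \eqref{null}. It still does after $\pt^2u$ is replaced by $\Delta u+\cR[u]$. The linearized terms are estimated as in (b), and the source as in (c).
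\end{proof}

\section{Global existence}

We use the standard local theory for \eqref{eq}; see \cite{Hor,Ka17}. For $s\ge4$, a solution with small $\pa u$ is unique, depends continuously on its data in $H^s\times H^{s-1}$, keeps any higher regularity, and extends as long as this norm stays bounded. If its data vanish for $|x|\ge M$, it vanishes for $|x|\ge M+t$. By density, it suffices to prove uniform bounds for $C_0^\infty$ data. We may assume that $a,b<1$.

Expansion in Fourier series in $\theta$ gives, for $0<b<1$,
\begin{equation}\label{rot}
\begin{gathered}
\|f^\tau-f\|_{H^j}\les|\tau|^b\|f\|_{H^{j,b}_\theta},\\
\|f\|_{H^{j,b}_\theta}\les\|f\|_{H^j}+\int_{-1}^1\|f^\tau-f\|_{H^j}\frac{d\tau}{|\tau|^{1+b}} .
\end{gathered}
\end{equation}
Since $\Lambda$ commutes with $\Delta$, the norm $\|f\|_{H^{j,b}_\theta}$ is logarithmically convex in $(j,b)$.

\subsection{The cubic case and the lower bounds for the lifespan}
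Let $0<b_0<\min(b,1/2)$, with $b_0\le b_p$, and put $\sigma_0=\sigma_p(b_0)\ge0$. We show that the solution exists on $[0,T]$ if $T\ge1$ and $\ep T^{\sigma_0}$ is small enough. Theorem \ref{thm-cubic} is the case $p=3$, $b_0=1/6$, $\sigma_0=0$. Theorem \ref{thm-life}(i) follows by taking $b_0$ close to $b$.

Choose $b_0<b'<b''<b$ and an integer $k$ with $(1-4/k)b''\ge b'$. Set $s=2k+1$. Suppose that, on $[0,T_*]$ with $T_*\le T$,
\begin{equation}\label{boot1}
T^{\sigma_0}\|u\|_{X^{k+3,b',0}}\le\eta,
\end{equation}
where $\eta$ is a small constant. The exponents of Theorem \ref{thm-null}(i) satisfy
\[
1-\frac1{q_1}-\frac{p-2}{q_2}=(p-1)\sigma_0,\qquad0\le\frac1p-\frac1{q_2}\le\sigma_0 .
\]
So \eqref{N1}, \eqref{S1} and H\"older's inequality in $t$ show that $\nabla^{\le k+1}(u,u^\tau)$ is $C\eta$-small on $[0,T_*]$. Lemma \ref{lem-lin}, cases (a) and (c) of Lemma \ref{lem-non}, and \eqref{rot} now give
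\[
\|u\|_{Y^{2k}}+\|\Box u\|_{L^1H^{2k-1}}\les\ep,\qquad\|\Box(u^\tau-u)\|_{L^1H^{k-1}}\les\ep|\tau|^b\quad(|\tau|\le1).
\]
By \eqref{rot} again, $\|\Box u\|_{L^1H^{k-1,b''}_\theta}\les\ep$. Since
\[
k+3=(1-4/k)(k-1)+(4/k)(2k-1),
\]
interpolation yields $\|u\|_{X^{k+3,b',0}}\le C\ep$. This improves \eqref{boot1} when $C\ep T^{\sigma_0}\le\eta/2$. The continuity argument completes the proof of both statements. \qed

\subsection{The case with quadratic terms}
We now prove Theorem \ref{thm-quad}, so $p=2$. On each $J_T$, Theorem \ref{thm-null}(ii) makes the nonlinearity a small perturbation. This only shows that norms grow slowly, and we must recover decay of $\Box u$ from that.

Choose $1/2<b'<b''<b$ and an integer $k$ with $(1-6/k)b''\ge b'$. Set
\[
s=2k+1,\qquad\kappa=\frac a{12},\qquad\gamma=\frac\kappa{200k},\qquad\de=\frac{8\gamma^2}\kappa=\frac\gamma{25k}.
\]
Implicit constants may depend on these numbers. We choose $\eta$ small after them, and $\ep_0$ last.

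Let $\chi\in C_0^\infty$ be radial, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge1$. For dyadic $M\ge1$, let $u^{(M)}$ be the solution with data $\chi(x/M)(u_0,u_1)$. As the data have compact support, this is a finite family containing $u$. Suppose that all its members exist on $[0,T_*]$ and satisfy
\begin{equation}\label{boot2}
\|u^{(M)}\|_{X^{k+3,b',2\de}}\le\eta .
\end{equation}
We shall show that $\|u\|_{X^{k+3,b',2\de}}\les\ep$. The same proof applies to each $u^{(M')}$, with $u^{(\min(M,M'))}$ in place of $u^{(M)}$. This improves \eqref{boot2} and proves the theorem.

\emph{Step 1: slow growth.} Sum \eqref{N2} and \eqref{S2} over $\mu$. It follows that $\nabla^{\le k+1}(u,u^\tau,u^{(M)})$ is $C\eta$-small on every $J_T$. By interpolation between \eqref{small} and \eqref{weight}, the data of $u-u^{(M)}$ are $O(\ep M^{-a/3})$ in $H^{k+1}\times H^k$. Also $\|\pa\Gamma u^{(M)}(0)\|_{H^k}\les\ep M$.

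Apply Lemmas \ref{lem-lin} and \ref{lem-non} on $J_1,J_2,J_4,\dots$ in turn, with $\eta$ so small that $1+C\eta\le2^{\de/2}$. On $J_T$ we get
\begin{align}
\|u\|_{Y^{2k}}+\|\Box u\|_{L^1H^{2k-1}}+\|\Box u\|_{L^1H^{k-1,b''}_\theta}&\les\ep T^\de,\label{g1}\\
\|u-u^{(M)}\|_{Y^k}+\|\Box(u-u^{(M)})\|_{L^1H^{k-1}}&\les\ep M^{-a/3}T^\de,\label{g2}\\
\|u^{(M)}\|_{Y^{2k}}+\|\Gamma u^{(M)}\|_{Y^k}&\les\ep MT^\de.\label{g3}
\end{align}
The angular term in \eqref{g1} comes from case (c) and \eqref{rot}, as in Section 4.1.

\emph{Step 2: decay away from low frequencies.} Let $U=\nabla^{\le1}u$ and $U^{(M)}=\nabla^{\le1}u^{(M)}$. We claim that, for $\nu_1\le\nu_2\le1$,
\begin{equation}\label{hh}
\|\cN(U_{\nu_1},U_{\nu_2})\|_{L^1(J_T)L^2}\les\ep T^\de\,\Theta^\kappa,\qquad\Theta=\frac{\nu_2}{\nu_1^2T}.
\end{equation}
For $\Theta\ge1$ this follows from \eqref{N2}, \eqref{flat} and \eqref{g1}. Let $\Theta<1$. With $Z=(\pa,\Gamma)$, recall Klainerman's inequality \cite{Kl}
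\[
\cN(f,g)\les(1+t)^{-1}\bigl(|Zf||\pa g|+|\pa f||Zg|\bigr).
\]
The commutators $[x_i,P_\nu]$ have norm $O(\nu^{-1})$ on $L^2$. So \eqref{g3} gives $\|ZU^{(M)}_\nu(t)\|_{L^2}\les\nu^{-1}\ep MT^\de$ on $J_T$. Together with \eqref{S2}, this yields
\[
\|\cN(U^{(M)}_{\nu_1},U^{(M)}_{\nu_2})\|_{L^1(J_T)L^2}\les\ep T^\de M\Theta^{1/2}.
\]
Replacing $U^{(M)}$ by $U$, one factor at a time, costs $O(\ep T^\de M^{-a/3})$ by \eqref{N2}, \eqref{flat} and \eqref{g2}. The choice $M\sim\Theta^{-1/4}$ proves \eqref{hh}.

We also have
\[
|f(t,x)|\les(1+t)^{-1/2}\bigl(\|\nabla^{\le2}f(t)\|_{L^2}+\|\Gamma\nabla^{\le2}f(t)\|_{L^2}\bigr).
\]
For $t\le2$ this is Sobolev's inequality. For $t\ge2$ and $r\ge t/4$, it follows from Sobolev's inequality in $r$ and $\theta$. For $r\le t/4$, apply $\|w\|_{L^\infty}^2\les\|w\|_{L^2}\|\nabla^2w\|_{L^2}$ to $w=\chi(2x/t)f$, and use $|\nabla^2f|\les t^{-1}|\Gamma\nabla f|$ on $r\le t/2$. Taking $f=\pa U^{(M)}$ with $M\sim T^{1/4}$, and using \eqref{g2} and \eqref{g3}, we find that
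\begin{equation}\label{Linf}
\|\pa U\|_{L^\infty(J_T)L^\infty}\les\ep T^{\de-\kappa}.
\end{equation}

Write $\cR[u]=\mathcal Q(u,u)+\mathcal C$, where $\mathcal Q$ is the quadratic part. By Lemma \ref{lem-alg},
\[
|\mathcal Q(f,g)|\les\cN(\nabla^{\le1}f,\nabla^{\le1}g),\qquad|\mathcal C|\les|\pa U|\,\cE(U,U).
\]
The second bound uses the cubic null condition. From \eqref{eta}, \eqref{g1} and \eqref{Linf},
\begin{equation}\label{Cb}
\|\mathcal C\|_{L^1(J_T)L^2}\les\ep T^{2\de-\kappa}.
\end{equation}

\emph{Step 3: low frequencies.} Define
\[
B(T)=\sup_{\mu\le1}\mu^{-\gamma}\bigl(\|\pa U_\mu(0)\|_{L^2}+\|\Box U_\mu\|_{L^1(J_1\cup\dots\cup J_T)L^2}\bigr).
\]
This is finite because $u$ has compact support. We claim that
\begin{equation}\label{low}
B(T)\les\ep T^{2\de}.
\end{equation}
Let $B(1/2)$ denote the contribution of the data alone. Splitting the data at $|x|=1/\mu$ and using \eqref{weight} gives $\|\pa U_\mu(0)\|_{L^2}\les\ep\mu^a$. Hence $B(1/2)\les\ep$. The frequency $\mu=1$ is controlled by \eqref{g1}. For $\mu<1$, it suffices to estimate $P_\mu\cR[u]$ in $L^1(J_T)L^2$.

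By \eqref{flat}, $\|U_\nu\|_{Y(J_T)}\les\nu^\gamma B(T)$. So \eqref{N2} gives, for all $\nu_1,\nu_2$,
\begin{equation}\label{lh}
\|\cN(U_{\nu_1},U_{\nu_2})\|_{L^1(J_T)L^2}\les\eta\,\nu_1^\de\nu_2^\gamma B(T).
\end{equation}
Expand $P_\mu\mathcal Q(u,u)$ over pairs of frequencies $\nu_1\le\nu_2$, taken in either order. By \eqref{lh}, the pairs with $\nu_2\les\mu$ contribute $O(\eta\mu^\gamma B(T))$. In the remaining pairs, $\nu_1\sim\nu_2=\nu\gg\mu$.

For such a pair we have three bounds:
\[
\eta\,\nu^{\de+\gamma}B(T),\qquad\ep T^\de(\nu T)^{-\kappa},\qquad\ep T^{2\de}\mu T .
\]
They come from \eqref{lh}, from \eqref{hh}, and from $\|P_\mu f\|_{L^2}\les\mu\|f\|_{L^1}$ with \eqref{g1}. The smaller of the last two is at most $\ep T^{2\de}(\mu/\nu)^{\kappa/2}$. Take the geometric mean of this bound, with weight $2\gamma/\kappa$, and the first one. Our choice of $\de$ gives
\[
(\de+\gamma)(1-2\gamma/\kappa)-\gamma\ge\de/2 .
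\]
So the pair contributes $O\bigl(\mu^\gamma\nu^{\de/2}(\eta B(T)+\ep T^{2\de})\bigr)$, which is summable in $\nu$.

In the same way, \eqref{Cb} gives
\[
\|P_\mu\mathcal C\|_{L^1(J_T)L^2}\les\ep T^{2\de}\min(T^{-\kappa},\mu T)\le\ep T^{2\de}\mu^\gamma .
\]
Altogether,
\[
B(T)\le B(T/2)+C\eta B(T)+C\ep T^{2\de},
\]
and \eqref{low} follows for small $\eta$.

\emph{Step 4: conclusion.} Expand $\cN(U,U)$ over pairs of frequencies. If one of them is at most $T^{-1/4}$, let it play the role of $\nu_2$ in \eqref{lh}, and use \eqref{low}. These pairs contribute $O(\ep T^{2\de-\gamma/4})$. There are $O(\ln^2(2T))$ other pairs, and by \eqref{hh} each contributes $O(\ep T^{\de-\kappa/2})$. With \eqref{Cb}, this proves
\[
\|\Box u\|_{L^1(J_T)L^2}\les\ep T^{-\gamma/8}.
\]

If $T\ll\rho$, there is $M\sim\rho$ such that $u^{(M)}$ vanishes on the support of $\chi_\rho$ for $t\in J_T$. Then \eqref{g2} bounds $\chi_\rho\Box u$ in $L^1(J_T)L^2$ by $C\ep\rho^{-a/3}T^\de$. If $T\gg\rho$, then $\chi_\rho=0$ on $J_T$. Summing over $T$ and using \eqref{g1}, we obtain on $[0,T_*]$
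\begin{gather*}
\|\chi_\rho\Box u\|_{L^1L^2}\les\ep\rho^{-\gamma/8},\\
\|\chi_\rho\Box u\|_{L^1H^{2k-1}}\les\ep\rho^\de,\qquad\|\chi_\rho\Box u\|_{L^1H^{k-1,b''}_\theta}\les\ep\rho^\de .
\end{gather*}
Interpolate these three bounds with the weights $1/k$, $5/k$ and $1-6/k$. The result has $k+3+1/k$ derivatives and at least $b'$ angular derivatives. Thus
\[
\|\chi_\rho\Box u\|_{L^1H^{k+3,b'}_\theta}\les\ep\rho^{\de-\gamma/(8k)}.
\]
Likewise, interpolating \eqref{weight}, with weight $1/k$, and \eqref{small} bounds $\chi_\rho(u_0,u_1)$ in $H^{k+4,b'}_\theta\times H^{k+3,b'}_\theta$ by $C\ep\rho^{-a/k}$. Since $3\de<\gamma/(8k)$, we may multiply by $\rho^{2\de}$ and sum over $\rho$. This gives $\|u\|_{X^{k+3,b',2\de}}\les\ep$ and completes the proof of Theorem \ref{thm-quad}. \qed

\section{Blow up below the thresholds}

We prove Theorem \ref{thm-life}(ii). Let $Q_0(f,g)=\pt f\,\pt g-\nabla f\cdot\nabla g$, and consider
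\begin{equation}\label{sys}
\left\{\begin{aligned}
\Box v^1&=\Box v^2=\Box v^3=0,\\
\Box\psi^1&=2(\pt v^3)^{p-2}\bigl(Q_0(v^1,\pt\psi^1)+Q_0(v^2,\psi^2)\bigr),\\
\Box\psi^2&=2(\pt v^3)^{p-2}Q_0(v^2,\psi^1),\\
\Box w&=(\pt w)^6+|\pt\psi|^6 .
\end{aligned}\right.
\end{equation}
This system has the form \eqref{eq}, with diagonal $h$, and satisfies \eqref{order} and \eqref{null}.

The wave $\psi$ will be a narrow beam of high frequency along the ray $x=(t,0)$. The wave $v^2$ alternately amplifies and damps it. The much smaller wave $v^1$ shifts the phase of $\psi^1$ at the same rate, so that the two effects no longer cancel. The last equation turns the resulting growth into blow up.

Let $T$ be large, and set
\[
\la=T^6,\qquad A=600(N+4),\qquad\eta=AT^{-1}\ln T .
\]
All constants below are independent of $T$.

\subsection{The background}
Let $\varphi\in C_0^\infty(-\frac12,\frac12)$ be even and nonnegative, with integral $1$. Put $\varsigma=|\xi|-\xi_1$. Where $\varsigma>0$ we use $(\varsigma,\xi_2)$ as coordinates, with $\xi_1=(\xi_2^2-\varsigma^2)/(2\varsigma)$. Define the free waves
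\begin{align*}
\mathsf U&=\iint e^{i(t|\xi|-x\cdot\xi)}\,T\varphi(T(\varsigma-1))\,\varphi(\xi_2)\,d\varsigma\,d\xi_2,\\
\mathsf V&=\operatorname{Re}\int e^{i(t|\xi|-x\cdot\xi)}\,\varphi(\xi_1-1)\,T^{1/2}\varphi(T^{1/2}\xi_2)\,\frac{d\xi}{i|\xi|}.
\end{align*}
All their derivatives are bounded on $\R^{1+2}$, uniformly in $T$.

The Fourier transform of $\mathsf U(0)$ is $O(T)$, its gradient is $O(T^2)$, and it is supported in a subset of $|\xi|\sim1$ of measure $O(T^{-1})$. For $\mathsf V$ the same holds with $T^{1/2}$ in place of $T$. Hence
\begin{equation}\label{norms}
\|\jx^b(\mathsf U,\pt\mathsf U)(0)\|_{H^N}\les T^{\frac12+b},\qquad\|\jx^b(\mathsf V,\pt\mathsf V)(0)\|_{H^N}\les T^{\frac14+\frac b2}.
\end{equation}

If $p=2$, put $\iota=1$ and $v^3=0$. If $p=3$, put $\iota=T^{-3/8+b/4}$ and $v^3=\iota\mathsf V$. In both cases let
\[
v^1=(\iota\la)^{-1}\operatorname{Re}\mathsf U,\qquad v^2=\iota^{-1}\eta\operatorname{Im}\mathsf U .
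\]
By \eqref{norms}, the data of $v^1,v^2,v^3$ have weighted norm $O(T^{-\sigma_p(b)}\ln T)$. The equations for $\psi$ now form a real linear system $\mathcal L\psi=0$, where $\mathcal L\psi$ is $\Box\psi$ minus the right sides in \eqref{sys}. The factor $\iota$ cancels from $\mathcal L$.

On the ray we have
\[
\mathsf U=e^{it}\int\cos(yt/T)\varphi(y)\,dy,
\]
and $\pt\mathsf V$ is an average of $\cos(t\varsigma)$ over values $0\le\varsigma\le1/(4T)$. Therefore, for $x=(t,0)$ and $0\le t\le T$,
\[
(\pt\mathsf V)^{p-2}(\pt+\pa_1)\mathsf U=e^{it}\bigl(ig(t/T)+T^{-1}g_1(t/T)\bigr)=:\Phi'(t)+i\,m(t).
\]
Here $g,g_1,\Phi,m$ are real, $1/4\le g\le1$, and all derivatives of $g$ and $g_1$ are uniformly bounded. Choose $\Phi(0)=g(0)$. Integration by parts gives
\begin{equation}\label{Phi}
\Phi=g(t/T)\cos t+O(T^{-1}),\qquad m=g(t/T)\cos t+O(T^{-1}).
\end{equation}

\subsection{The transport equation}
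Use the variables $t$ and $y=T^2(x_1-t,x_2)$. For a function $z(t,y)\in\mathbb C^2$ supported in $|y|\le1$, direct computation gives
\begin{equation}\label{wkb}
\begin{gathered}
\mathcal L\bigl(e^{i\la(t-x_1)}z\bigr)=2i\la e^{i\la(t-x_1)}\bigl(\pt z-\mathsf A(t)z+\mathsf Ez\bigr),\\
\mathsf A=\begin{pmatrix}i\Phi'&\eta m\\ \eta m&0\end{pmatrix}.
\end{gathered}
\end{equation}
Here $\mathsf E$ is a second order differential operator in $(t,y)$. Its coefficients and all their derivatives are $O(T^{-2})$. Indeed, each term of $\mathsf E$ either compares a coefficient of $\mathcal L$ with its value on the ray, or has a factor $\la^{-1}$ and at most two derivatives in $(t,x)$.

Let $S(t,t')$ be the propagator of $z'=\mathsf Az$, and let
\[
\Xi(t)=\eta\int_0^tg\cos t'\,\sin(g\cos t')\,dt',\qquad g=g(t'/T).
\]
The integrand lies between $\frac1{32}\cos^2t'$ and $1$. So $\Xi$ is nondecreasing, and
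\begin{equation}\label{Xi}
\tfrac1{100}A\ln T\le\Xi(T-2)\le\Xi(T)\le A\ln T .
\end{equation}

\begin{lem}\label{lem-ode}
For $0\le t'\le t\le T$ we have $|S(t,t')|\les e^{\Xi(t)-\Xi(t')}$. There is a unit vector $\mathbf e$ such that $|S(t,0)\mathbf e|\gtrsim e^{\Xi(t)}$ on $[0,T]$.
\end{lem}

\begin{proof}
Let
\[
\Sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\Sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
The substitution $z=\operatorname{diag}(e^{i\Phi},1)\tilde z$ gives
\[
\tilde z'=\eta m(\cos\Phi\,\Sigma_1+\sin\Phi\,\Sigma_2)\tilde z .
\]
By \eqref{Phi}, $m\cos\Phi$ changes sign under $t\mapsto t+\pi$, up to an error $O(T^{-1})$. So $\Psi(t)=\int_0^tm\cos\Phi$ is bounded on $[0,T]$. Setting $\tilde z=e^{\eta\Psi\Sigma_1}\zeta$, and using \eqref{Phi} and $T^{-1}\le\eta$, we get
\[
\zeta'=\bigl(\Xi'\Sigma_2+O(\eta^2)\bigr)\zeta .
\]
The matrix $\Sigma_2$ is Hermitian with eigenvalues $\pm1$, and $\eta^2T\to0$. Gronwall's inequality gives the upper bound. If $\zeta(0)$ is a unit eigenvector with eigenvalue $1$, Duhamel's formula then gives $e^{-\Xi(t)}\zeta(t)=\zeta(0)+O(\eta^2T)$. This is the lower bound.
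\end{proof}

\subsection{Growth and blow up}
With $\chi$ as in Section 4.2, define
\[
z_0=\chi(y)S(t,0)\mathbf e,\qquad z_{j+1}=-\int_0^tS(t,t')(\mathsf Ez_j)(t',y)\,dt' .
\]
Each step gains $T^{-2}$ from $\mathsf E$ and loses $T$ from the integral. Time derivatives are recovered from $\pt z_{j+1}=\mathsf Az_{j+1}-\mathsf Ez_j$. By Lemma \ref{lem-ode} and induction, $z_j$ and all its derivatives in $(t,y)$ are $O(T^{-j}e^{\Xi(t)})$. Put
\[
\psi_*=e^{i\la(t-x_1)}\sum_{j=0}^Lz_j .
\]
By \eqref{wkb} and \eqref{Xi},
\[
\|\mathcal L\psi_*(t)\|_{L^2}\les T^{4+A-L},\qquad\|\pt\psi_*(t)\|_{L^2}\gtrsim\la T^{-2}e^{\Xi(t)}.
\]

Let $\psi_{**}$ be the solution of $\mathcal L\psi_{**}=0$ with the same Cauchy data as $\psi_*$. The second order coefficients of $\mathcal L-\Box$ and their derivatives are $O(\la^{-1})$, and its first order coefficients are $O(\eta)$. The standard energy inequality therefore gives
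\[
\|\pa(\psi_{**}-\psi_*)(t)\|_{L^2}\les T^{CA}\,T^{5+A-L},\qquad0\le t\le T,
\]
with $C$ independent of $L$. Fix $L>CA+A+5$.

Let $\psi$ be the real or the imaginary part of $\la^{-N-2}\psi_{**}$. Its data are supported in the unit disc and have $H^N$ norm $O(\la^{-1})$. By \eqref{Xi}, $e^{\Xi(T-2)}\ge\la^{N+4}$. Hence one of the two choices satisfies
\begin{equation}\label{big}
\|\pt\psi\|_{L^2([T-2,T-1]\times\R^2)}\ge T^{10}.
\end{equation}

For $t\le T$, the support of $\psi$ lies in $|x|\le1+2t\le3T$. Multiply the data of $v^1,v^2,v^3$ by $\chi(x/(10T))$. This preserves the bounds for their norms, and leaves the waves unchanged for $|x|\le4T$ and $t\le T$. So $\psi$ still solves its equations. These remain hyperbolic, because the second order perturbation is $O(\la^{-1}T^{3/4})$ by \eqref{norms} and Sobolev's inequality. Give $w$ zero data.

Suppose that \eqref{sys} has a smooth solution on $[0,T]\times\R^2$ with these data. By uniqueness and finite speed of propagation, its first five components are the ones just constructed, and $w$ is supported in $|x|\le3T$. The function $H(t)=\int\pt w\,dx$ satisfies $H(0)=0$ and
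\[
H'=\int(\pt w)^6\,dx+\int|\pt\psi|^6\,dx .
\]
By H\"older's inequality and \eqref{big}, $H(T-1)\gtrsim T^{56}$ and $H'\gtrsim T^{-10}H^6$. For large $T$, this forces $H$ to become infinite before time $T$, which is a contradiction.

The data belong to $C_0^\infty$ and have weighted norm $O(T^{-\sigma_p(b)}\ln T)$. This is at most $\ep$ if $T=C_{b,N}(\ep^{-1}\ln\ep^{-1})^{1/\sigma_p(b)}$ with $C_{b,N}$ large. Theorem \ref{thm-life}(ii) is proved. \qed

\section{Discussion}

Theorem \ref{thm-cubic} puts no condition on terms of degree four or higher. For quartic equations with constant coefficients, it therefore lowers the requirement $b>1/2$ of \cite[Section 4]{FW} to $b>1/6$, at the price of higher Sobolev regularity.

Three questions remain open here. First, our exponent $s$ tends to infinity as $b$ decreases to $b_p$, because Lemma \ref{lem-lin} loses a derivative in the estimate for $\Box\psi$. At $b=b_p$ we only know that, for each power of $\ep^{-1}$, the lifespan exceeds that power when $s$ is large enough.

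Second, we do not know whether the weight \eqref{weight} can be removed from Theorem \ref{thm-quad}. Without it, each annulus $A_R$ with $\ell/\mu\le R\le|J|$ makes the same contribution to Lemma \ref{lem-box} when $q=1$.

Third, the thresholds are sharp for the class of all systems \eqref{eq}--\eqref{null}. The example \eqref{sys} uses two components whose principal parts differ, so scalar and semilinear equations may need less.

\end{document}
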